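# Provably Efficient Long-Time Dynamics of the Gaudin Magnet at Finite Temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a classical algorithm, with a proved error bound, for the dynamic transverse spin susceptibility of the Gaudin magnet (central-spin model) at finite temperature. Neural-network calculations have reached this quantity for five environment spins in the ground state, without guarantees of accuracy or cost. Here the number of spins $N$, the couplings $A_k$ and the field $B$ are arbitrary. In units of the largest coupling, $J^2=\sum_kA_k^2$ counts the appreciably coupled spins. We treat temperatures above any fixed fraction of $(B^2+J^2)^{1/2}$, frequencies up to $T$, and linewidths down to $1/T$. The algorithm returns $\chi/\beta$ to accuracy $\varepsilon$ in $O(N)+\mathrm{poly}(T/\varepsilon)$ operations, for every $\varepsilon\ge\mathrm{poly}(T)J^{-c}$, where $c>0$ is an absolute constant. It therefore resolves times that exceed the inverse of the largest coupling by a power of the environment size. The proof uses integrability through a contour formula, which shows that typical classical trajectories separate only polynomially in time, uniformly in $N$.

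## I. Introduction

The decoherence of a qubit coupled to many two-level systems is hard to predict, because the environment has a long memory and exponentially many states. The standard model is the Gaudin magnet [1], in which one central spin has Heisenberg couplings to $N$ environment spins. The model is integrable, and one would like to turn this fact into an efficient algorithm for its response functions.

Wei, Orfi, Fehse and Coish [2] approached this problem with restricted Boltzmann machines. For $N=5$ they found the five lowest eigenstates and assembled the zero-temperature transverse susceptibility. They pointed out that the method has no guarantee of accuracy or efficiency. They also showed that the zero-temperature problem reduces to diagonalization in a space of dimension $O(N^2)$. They left open the hard case: thermal or nonequilibrium states with many flipped spins, at times beyond the inverse of the largest coupling.

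In this work we solve that case for large environments, at temperatures comparable to the central-spin splitting or higher. This range includes weak fields and unpolarized environments, where expansions in the flip-flop terms have no small parameter. We prove that the low-frequency susceptibility equals an explicit average over classical trajectories, with an error polynomial in time and inverse polynomial in the environment size. We also prove that the average can be computed in polynomial time, and we treat the relaxation of an initially polarized central spin.

The classical equations themselves are known. They describe a central spin that follows the Overhauser field adiabatically, and were developed by Merkulov, Efros and Rosen [3], Erlingsson and Nazarov [4], and Chen, Bergman and Balents [5]. The last of these gives a saddle-point argument for them, without an error bound. Classical simulations have been compared numerically with quantum ones [6] and accelerated by grouping spins [7]. Our contribution is a proof that they give the quantum answer at long times. Ordinary mean-field error estimates grow exponentially with time, and so stop at times logarithmic in the environment size.

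Other strategies have different limits. Perturbation theory needs a large field or polarization [8]. Bethe-ansatz Monte Carlo has reached about fifty spins [9]. Quantum calculations with grouped couplings [10] have a cost exponential in the number of groups, and bosonic mappings [11] have been validated numerically. Recent controlled expansions for spin stars [12] and all-to-all models [13] hold on fixed time windows. Polynomially long quantum–classical correspondence is known for integrable systems with a fixed number of degrees of freedom, away from singular tori [14]. That result does not apply here, where the number of degrees of freedom grows and all spins are $1/2$. We know of no published bound that gives polynomial cost in the time window treated below.

Section II defines the model and states the main result. Section III proves the stability of the classical flow and analyzes the algorithm. Section IV compares the classical and quantum dynamics and derives the susceptibility. Section V discusses the scope of the result. Three technical lemmas are proved in the appendices.

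## II. Model

All spins are $1/2$, $\hbar=1$, and

$$H=BS_0^z+\sum_{k=1}^NA_k\,\mathbf S_0\cdot\mathbf S_k.\tag{1}$$

The couplings are nonzero real numbers of either sign. We choose units with $\max_k|A_k|=1$ and define

$$J^2=\sum_kA_k^2,\qquad \Omega^2=B^2+J^2,\qquad \mathbf b=(B/\Omega)\hat{\mathbf z}.\tag{2}$$

Thus $1\le J\le\Omega$. For the couplings $A_k=(A/N_0)e^{-(k-1)/N_0}$ of Ref. [2], the energy unit is $A/N_0$, and $J^2\ge e^{-2}N_0$ whenever $N\ge N_0$.

At inverse temperature $\beta$, frequency $\omega$ and linewidth $\gamma$, the transverse susceptibility is

$$\chi(\zeta)=-i\int_0^\infty dt\,e^{i\zeta t}\,\big\langle[S_0^-(t),S_0^+]\big\rangle_\beta,\qquad\zeta=\omega+i\gamma.\tag{3}$$

We compare it with the following classical ensemble. A sample $z$ consists of a uniformly random sign $\sigma=\pm1$ and independent centered Gaussian vectors $\mathbf x_k\in\mathbb R^3$, with variance $(A_k/2\Omega)^2$ per component. It evolves by

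$$\dot{\mathbf x}_k=A_k\,\mathbf s\times\mathbf x_k,\qquad \mathbf h=\mathbf b+\sum_k\mathbf x_k,\qquad\mathbf s=\frac{\sigma\mathbf h}{2|\mathbf h|}.\tag{4}$$

The flow conserves each $|\mathbf x_k|$ and the scaled energy $E=\sigma|\mathbf h|/2$. It is divergence-free, since $\mathbf s=\nabla_{\mathbf x_k}E$ is a gradient. The ensemble is therefore stationary.

Write $\mathbb E$ for the ensemble average, $s^\pm=s^x\pm is^y$, $\kappa=\beta\Omega$, and $Z=\mathbb E\,e^{-\kappa E}\ge1$. Define

$$
\begin{aligned}
\frac{\chi_{\rm cl}(\zeta)}{\beta}={}&-\frac1Z\,\mathbb E\Big[|s^+|^2e^{-\kappa E}+\Big(\frac12-|s^+|^2\Big)\frac{\sinh\kappa E}{\kappa E}\Big]\\
&-\frac{i\zeta}{Z}\int_0^\infty dt\,e^{i\zeta t}\,\mathbb E\big[e^{-\kappa E}s^-(t)s^+(0)\big].
\end{aligned}\tag{5}
$$

Throughout, $C,c>0$ are absolute constants that may change from line to line, $\mathrm{poly}(y)$ means $Cy^C$, and $C_K$ depends only on $K$. The letter $T$ denotes a time horizon.

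**Theorem 1.** *Let $0<\beta\Omega\le K$, $T\ge2$, $|\zeta|\le T$ and $\gamma\ge1/T$. For all $N$, all couplings and all fields:*

*(a) The susceptibility satisfies*

$$|\chi(\zeta)-\chi_{\rm cl}(\zeta)|\le\beta\,C_K\,T^C J^{-c}.\tag{6}$$

*(b) For every $0<\varepsilon<1/2$, Algorithm 1 returns $\chi_{\rm cl}(\zeta)$ to within $\beta\varepsilon$, with probability at least $2/3$. It uses $O(N)+C_K(T/\varepsilon)^C$ arithmetic operations and Gaussian draws.*

The natural scale of $\chi$ in this regime is $\beta$. For example, at $B=0$ and $\beta\to0$ the static value is $-\beta/2$, and the slow motion (4) carries one third of it. For the couplings of Ref. [2], there is thus a $c'>0$ such that the algorithm has relative accuracy $O(N_0^{-c'})$ on this scale, at linewidths down to $N_0^{-c'}A/N_0$.

## III. Sampling Algorithm

In this section we rewrite Eq. (4) in a form that does not refer to $N$. We then prove that typical trajectories are polynomially stable and deduce Theorem 1(b).

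### A. Lax Vector

Fix $T\ge2$ and let

$$D_a=\{\lambda\in\mathbb C:\operatorname{dist}(\lambda,[-1,1])\ge a/T\}\cup\{\infty\}.$$

Dot and cross products of complex vectors are bilinear, and $|\cdot|$ is the Hermitian length. The Lax vector [1, 15] is

$$\boldsymbol\ell(\lambda)=\mathbf b+\sum_k\frac{\lambda}{\lambda-A_k}\,\mathbf x_k,\qquad\boldsymbol\ell(\infty)=\mathbf h.\tag{7}$$

Since $\mathbf s\times\mathbf h=0$, Eq. (4) gives

$$\partial_t\boldsymbol\ell=F(\boldsymbol\ell),\qquad F(\boldsymbol\ell)(\lambda)=\mathbf s\times\lambda\big(\boldsymbol\ell(\lambda)-\mathbf h\big)=\lambda\,\mathbf s\times\boldsymbol\ell(\lambda).\tag{8}$$

For fixed $\sigma$, we regard this as an equation in a real Banach space $\mathcal B$. Its elements are the $\mathbb C^3$-valued functions that are continuous on $D_1$, analytic inside it (including at $\infty$), and satisfy $\boldsymbol\ell(\bar\lambda)=\overline{\boldsymbol\ell(\lambda)}$. The norm $\|\cdot\|$ is the supremum over $D_1$.

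The maximum principle gives $\|\lambda(\boldsymbol\ell-\mathbf h)\|\le4\|\boldsymbol\ell\|$. Hence $F$ is smooth where $\mathbf h\neq0$, and its first two derivatives are bounded by $\mathrm{poly}(\|\boldsymbol\ell\|+1/|\mathbf h|)$. The flow, denoted $\Phi_t$, conserves $|\mathbf h|$ and exists for all times.

Let $g(\lambda;t,t_0)$ be the propagator of $\dot{\mathbf w}=\lambda\,\mathbf s(t)\times\mathbf w$. It is entire in $\lambda$, preserves dot and cross products, and obeys

$$\|g(\lambda;t,t_0)\|_{\rm op}\le e^{|\operatorname{Im}\lambda|\,|t-t_0|/2}.\tag{9}$$

We have $\boldsymbol\ell(t)=g\,\boldsymbol\ell(t_0)$. Consequently $V(\lambda)=\boldsymbol\ell\cdot\boldsymbol\ell$ is conserved. Applying (9) on $\partial D_1$ also gives $\|\boldsymbol\ell(t)\|\le2\|\boldsymbol\ell(t_0)\|$ for $|t-t_0|\le T$.

Let $\Gamma=\partial D_{1/2}$, a curve of bounded length. If $f$ is analytic on $D_{1/2}$, Cauchy's formula gives

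$$\|f\|\le CT\oint_\Gamma|f(\mu)|\,|d\mu|.\tag{10}$$

We measure the regularity of a trajectory by

$$Q=\min_{0\le t\le T}\ \min\Big\{\inf_{\mu\in D_2}|\boldsymbol\ell(\mu,t)|,\ \frac1{\|\boldsymbol\ell(t)\|}\Big\}.\tag{11}$$

We always have $Q\le1$. Changing the trajectory by at most $r$ in norm changes $Q$ by at most $r$.

**Lemma 1** (Appendix A). *In the classical ensemble, for each fixed $p\ge1$,*

$$(\mathbb E\|\boldsymbol\ell\|^p)^{1/p}\le C_pT^2,\qquad\mathbb P(|\mathbf h|\le r)\le Cr^3,\qquad\mathbb P(Q<q)\le CT^6q^{1/9}.\tag{12}$$

In particular $\mathbb E|E|^{-5/2}\le C$.

### B. Polynomial Stability

The bound (9) grows exponentially away from the real axis. The next lemma shows that this growth is absent near the zeros of $V$.

**Lemma 2** (Appendix B). *Let $R\ge8$ and $|\mu|\le R$. Suppose that $q\le|\boldsymbol\ell(\mu,t)|\le1/q$ on $[0,T]$ and that $|V(\mu)|\le(q/RT)^2$. Then $\|g(\mu;t,t_0)\|_{\rm op}\le\mathrm{poly}(RT/q)$ for all $t,t_0\in[0,T]$.*

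We now express every solution of the linearized flow through the values of $g$ near the real axis and near these zeros. The argument is a linearized form of the factorization method for Lax equations [16].

**Proposition 1.** *If $Q\ge q$, every solution of the linearization of (8) satisfies*

$$\|\delta\boldsymbol\ell(t)\|\le\mathrm{poly}(T/q)\,\|\delta\boldsymbol\ell(t_0)\|,\qquad t,t_0\in[0,T].$$

*Proof.* Let $\delta\mathbf s$ be the induced variation of $\mathbf s$. Since $|\mathbf s|$ is fixed, $\delta\mathbf s\cdot\mathbf h=0$. The linearized equation is

$$\partial_t\delta\boldsymbol\ell=\lambda\,\mathbf s\times\delta\boldsymbol\ell+\lambda\,\delta\mathbf s\times\boldsymbol\ell.$$

Write $g=g(\lambda;t,t_0)$ and define

$$\boldsymbol\eta(\lambda,t)=\lambda\int_{t_0}^tg(\lambda;t,u)\,\delta\mathbf s(u)\,du.$$

This function is entire and vanishes at $\lambda=0$. Differentiating in $t$ verifies that

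$$\delta\boldsymbol\ell(t)=g\,\delta\boldsymbol\ell(t_0)+\boldsymbol\eta\times\boldsymbol\ell(t).\tag{13}$$

Taking the cross product with $\boldsymbol\ell(t)$ gives

$$V\boldsymbol\eta+g\,(\boldsymbol\ell\times\delta\boldsymbol\ell)(t_0)=(\boldsymbol\ell\times\delta\boldsymbol\ell)(t)+\big(\boldsymbol\ell(t)\cdot\boldsymbol\eta\big)\,\boldsymbol\ell(t).\tag{14}$$

The right side is analytic inside $D_1$, *including at infinity*. Indeed, $\boldsymbol\ell\cdot\boldsymbol\eta$ vanishes at $t_0$, and

$$\partial_t(\boldsymbol\ell\cdot\boldsymbol\eta)=\lambda\,\delta\mathbf s\cdot\boldsymbol\ell=\delta\mathbf s\cdot\lambda(\boldsymbol\ell-\mathbf h)$$

is analytic there. It follows that

$$\mathbf Y=\boldsymbol\eta+g\,(\boldsymbol\ell\times\delta\boldsymbol\ell)(t_0)/V$$

is analytic away from the zeros of $V$. It is bounded at infinity, because $V(\infty)=|\mathbf h|^2\ge q^2$.

We next construct a cutoff around those zeros. Put $R=8q^{-4}$ and $v_0=(q/RT)^2$. The maximum principle gives $|V(\mu)-V(\infty)|\le4q^{-2}/|\mu|$. Hence $|V|\ge q^2/2\ge v_0$ for $|\mu|\ge R$. Cauchy's estimate gives $|V'|\le Tq^{-2}$ on $D_2$.

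Let $\psi_1$ increase linearly from 0 to 1 as $\operatorname{dist}(\mu,[-1,1])$ goes from $2/T$ to $3/T$. Let $\psi_2$ increase linearly from 0 to 1 as $|V(\mu)|$ goes from $v_0/2$ to $v_0$. Both are constant outside these ranges. The function $\psi=1-\psi_1\psi_2$ equals 1 outside $D_2$, is supported in $|\mu|\le R$, and has Lipschitz constant $\mathrm{poly}(T/q)$.

Fix $\lambda\in\partial D_1$ and set

$$k_\lambda(\mu)=\frac1{\mu-\lambda}-\frac1\mu=\frac{\lambda}{\mu(\mu-\lambda)}.$$

The Cauchy–Pompeiu formula for $\psi\boldsymbol\eta$, evaluated at $\lambda$ and at $0$, gives

$$\boldsymbol\eta(\lambda)=-\frac1\pi\int(\bar\partial\psi)\,k_\lambda\,\boldsymbol\eta\,d^2\mu.$$

The same integral with $\mathbf Y$ in place of $\boldsymbol\eta$ vanishes by Stokes' theorem, since $(1-\psi)k_\lambda\mathbf Y$ has no singularities and is $O(|\mu|^{-2})$. Subtracting the two integrals yields

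$$\boldsymbol\eta(\lambda,t)=\frac1\pi\int\bar\partial\psi(\mu)\,\frac{\lambda}{\mu(\mu-\lambda)}\,\frac{g(\mu;t,t_0)\,(\boldsymbol\ell\times\delta\boldsymbol\ell)(\mu,t_0)}{V(\mu)}\,d^2\mu.\tag{15}$$

On the support of $\bar\partial\psi$ we have $|V|\ge v_0/2$ and $|k_\lambda|\le T^2$. At each such point, either $|\operatorname{Im}\mu|\le3/T$ or $|V(\mu)|\le v_0$. In the first case $g$ is bounded by (9), and in the second by Lemma 2. Thus $|\boldsymbol\eta|\le\mathrm{poly}(T/q)\|\delta\boldsymbol\ell(t_0)\|$ on $\partial D_1$. Equation (13) and the maximum principle complete the proof. ∎

**Corollary 1.** *There is an $M=\mathrm{poly}(T/q)$ with the following property. Let $\boldsymbol\ell$ be a trajectory with $Q\ge q$, and let $r\le1/M$. Let $\tilde{\boldsymbol\ell}$ be a continuous, piecewise $C^1$ curve in $\mathcal B$ that is within $r$ of $\boldsymbol\ell$ at some time $t_0\in[0,T]$. Suppose that $\|\partial_t\tilde{\boldsymbol\ell}-F(\tilde{\boldsymbol\ell})\|\le r$ for as long as the curve has stayed within $q/2$ of $\boldsymbol\ell$. Then $\|\tilde{\boldsymbol\ell}-\boldsymbol\ell\|\le Mr$ on $[0,T]$.*

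*Proof.* Let $M_0$ be the bound in Proposition 1. Let $M_2=\mathrm{poly}(2/q)$ bound the second derivative of $F$ within distance $q/2$ of the trajectory. Let $y$ be the largest deviation between $t_0$ and $t$. While $y\le q/2$, Duhamel's formula gives

$$y\le M_0(1+T)r+M_0M_2T\,y^2.$$

Take $M$ large enough that $2M_0(1+T)r\le\min\{q/2,\,1/(4M_0M_2T)\}$. By continuity, $y$ never reaches $2M_0(1+T)r$. ∎

### C. Algorithm and Time Scaling

> **Algorithm 1.** Set $T_1=T\ln(C_KT^2/\varepsilon)$ and $r=(\varepsilon/T)^C/C_K$, with sufficiently large constants.
>
> 1. Round each $A_k$ to a grid of spacing at most $r$ in $[-1,1]$. For each grid point $a$, add up the variances $(A_k/2\Omega)^2$ of the spins assigned to it.
> 2. Draw $\sigma$, and one Gaussian vector $\mathbf y_a$ per grid point with that total variance.
> 3. Integrate Eq. (4), with $(\mathbf x_k,A_k)$ replaced by $(\mathbf y_a,a)$, up to time $T_1$ in Euler steps of length $r$.
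> 4. Repeat steps 2 and 3 a total of $\lceil1/r\rceil$ times. Evaluate Eq. (5) with sample means and a Riemann sum.

*Proof of Theorem 1(b).* Step 1 costs $O(N+1/r)$ operations, and the remaining steps cost $\mathrm{poly}(T_1/r)$. For the error, we use the preceding estimates with horizon $T_1$. The weights in (5) have moments bounded by $C_K$, because $\mathbf h$ is Gaussian with bounded mean and variance. The omitted tail of the time integral is therefore at most $C_KT^2e^{-T_1/T}$, which is a small fraction of $\varepsilon$.

By (12) and the Cauchy–Schwarz inequality, we can choose $q$, inverse polynomial in $C_KT/\varepsilon$, so that samples with $Q<q$ also contribute a small fraction of $\varepsilon$.

Realize $\mathbf y_a$ as the sum of the $\mathbf x_k$ assigned to $a$. This leaves $\mathbf h$ and $E$ unchanged. By (10), moving the poles changes the initial Lax vector by $\mathrm{poly}(T_1)\,r$ in root mean square. The change is thus at most $r^{1/2}$, except with probability $\mathrm{poly}(T_1)\,r$.

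The rounded system obeys the same equation (8), and its Euler scheme is the Euler scheme for (8). The defect of that scheme is at most $\mathrm{poly}(T_1/q)\,r$ while it stays within $q/2$ of the true trajectory. By Corollary 1, all remaining samples give $\mathbf s(t)$ to within $\mathrm{poly}(T_1/q)\,r^{1/2}$. On these samples $|\dot{\mathbf s}|\le q^{-2}$, which controls the Riemann sum.

Finally, Chebyshev's inequality bounds the sampling error by $C_K\mathrm{poly}(T_1)\,r^{1/2}$, and $Z\ge1$ controls the division. The stated choice of $r$ makes the total error less than $\varepsilon$. ∎

## IV. Dynamical Response

We now compare the quantum evolution with (4). We first bound the error over one very short step, and then use Corollary 1 to add these errors without exponential amplification.

### A. Comparing Operators with Trajectories

Let $d=2^{N+1}$, $\operatorname{tr}=\operatorname{Tr}/d$, and $O(t)=e^{iHt}Oe^{-iHt}$. For a function $f$ on $[-1,1]$, define

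$$\hat{\mathbf X}_f=\frac1\Omega\sum_kf(A_k)A_k\mathbf S_k,\qquad\mathbf X_f=\sum_kf(A_k)\,\mathbf x_k.$$

Set $\hat{\mathbf h}=\mathbf b+\hat{\mathbf X}_1$ and $\hat E=\mathbf S_0\cdot\hat{\mathbf h}=H/\Omega$.

To each sample $z$ we attach a density matrix $\rho_z$, with $\mathbb E\rho_z=1/d$. For an operator $O$, which may depend on $z$, let

$$\|O\|_\rho^2=\mathbb E\operatorname{Tr}\big[\rho_z\,O^\dagger O\big],\tag{16}$$

summed over components if $O$ is a vector. A similar comparison of classical and quantum data is used by Golse and Paul [17].

For a fixed operator, (16) is the normalized Hilbert–Schmidt norm, which is invariant under time evolution. For a function of $z$, it is the $L^2$ norm. In general, $\|OO'\|_\rho\le\|O\|_{\rm op}\|O'\|_\rho$.

**Lemma 3** (Appendix C). *Let $\alpha=J^{-2/7}$. One can choose*

$$\rho_z=\rho^{\rm env}_{\mathbf x}\otimes\big(\tfrac12+2\,\mathbf s\cdot\mathbf S_0\big),$$

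*with $\rho^{\rm env}_{\mathbf x}$ independent of $\sigma$, so that $\mathbb E\rho_z=1/d$ and*

$$\|\hat{\mathbf X}_f-\mathbf X_f\|_\rho\le C\alpha\,\big(\sup|f|+\sup|f'|\big).\tag{17}$$

The operator $\mathbf S_0\cdot\mathbf h-E$ annihilates $\rho_z$. Hence (17) also gives

$$\|\hat E-E\|_\rho\le C\alpha.\tag{18}$$

For a time step $\Delta$, define a joint law of two samples by

$$d\,\operatorname{Tr}\big[\rho_{z'}e^{-iH\Delta}\rho_ze^{iH\Delta}\big]\,\mathbb P(dz)\,\mathbb P(dz').$$

Both marginals are $\mathbb P$. Write $\|\cdot\|_\Delta$ for the $L^2$ norm under this law.

**Lemma 4.** *For a fixed operator $O$ and square-integrable functions $f_1,f_2$, each of the three numbers*

$$\|O-f_1\|_\rho,\qquad\|O(\Delta)-f_2\|_\rho,\qquad\|f_1(z')-f_2(z)\|_\Delta$$

*is at most the sum of the other two.*

*Proof.* Let $O_f=d\,\mathbb E[f\rho_z]$ and $\mathcal D(f)=\|f\|_\rho^2-\|O_f\|_\rho^2$. Expanding the squares gives

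$$\|O-f\|_\rho^2=\|O-O_f\|_\rho^2+\mathcal D(f),$$

$$\|f_1(z')-f_2(z)\|_\Delta^2=\|O_{f_1}(\Delta)-O_{f_2}\|_\rho^2+\mathcal D(f_1)+\mathcal D(f_2).$$

Taking $O=O_f$ in the first identity shows that $\mathcal D(f)\ge0$. The three numbers are therefore the side lengths of the triangle with vertices

$$(O(\Delta),0,0),\qquad\big(O_{f_1}(\Delta),\sqrt{\mathcal D(f_1)},0\big),\qquad\big(O_{f_2},0,\sqrt{\mathcal D(f_2)}\big)$$

in the direct sum of the Hilbert–Schmidt space and $\mathbb R^2$. ∎

### B. One Time Step

The Heisenberg equations give $\partial_t\hat{\mathbf X}_f=\mathbf S_0\times\hat{\mathbf X}_{Af}$, where $Af$ is the function $A\mapsto Af(A)$. Since $\|\hat{\mathbf X}_f\|_\rho\le\sup|f|$, it follows that

$$\|\hat{\mathbf X}_f(u)-\hat{\mathbf X}_f\|_\rho\le C|u|\sup|f|.\tag{19}$$

The central spin moves much faster. For spin $1/2$, however, there are exact identities

$$\{\hat E,\mathbf S_0\}=\tfrac12\hat{\mathbf h},\qquad\mathbf S_0\hat E=\tfrac14\hat{\mathbf h}+\frac{i}{2\Omega}\dot{\mathbf S}_0.\tag{20}$$

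The second follows from the first and $[\hat E,\mathbf S_0]=-i\dot{\mathbf S}_0/\Omega$.

**Lemma 5.** *Let $0<\Delta\le\Delta_0=\alpha^{2/3}$. Under the joint law above, both $|E(z')-E(z)|$ and $\|\boldsymbol\ell_{z'}-\Phi_\Delta\boldsymbol\ell_z\|$ have root mean square at most $\mathrm{poly}(T)\,\alpha$.*

*Proof.* The energy bound follows from (18) and Lemma 4, since $\hat E$ is conserved.

Let $\mathbf I=\int_0^\Delta\mathbf S_0(u)\,du$. Integrating (20) and using $E\mathbf s=\mathbf h/4$, we obtain

$$E(\mathbf I-\Delta\mathbf s)=\mathbf I\,(E-\hat E)+\frac14\int_0^\Delta\big(\hat{\mathbf h}(u)-\mathbf h\big)du+\frac{i}{2\Omega}\big(\mathbf S_0(\Delta)-\mathbf S_0\big).$$

By (17)–(19), the right side has norm at most $C(\Delta\alpha+\Delta^2+1/J)\le C\Delta_0^2$. Define

$$y(z)^2=\operatorname{Tr}\big[\rho_z(\mathbf I-\Delta\mathbf s)^\dagger\cdot(\mathbf I-\Delta\mathbf s)\big].$$

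Then $y\le C\Delta_0$ and $(\mathbb E\,E^2y^2)^{1/2}\le C\Delta_0^2$.

Fix $\mu\in\Gamma$ and take $f(A)=\mu/(\mu-A)$, so that $|f|+|f'|\le CT^2$. Put $\hat{\boldsymbol\ell}=\mathbf b+\hat{\mathbf X}_f$, $\hat{\mathbf p}=\hat{\mathbf X}_{Af}$ and $\mathbf p=\mathbf X_{Af}$. Then $F(\boldsymbol\ell)(\mu)=\mathbf s\times\mathbf p$, and

$$
\begin{aligned}
\hat{\boldsymbol\ell}(\Delta)-\boldsymbol\ell-\Delta\,\mathbf s\times\mathbf p={}&(\hat{\boldsymbol\ell}-\boldsymbol\ell)+\int_0^\Delta\mathbf S_0(u)\times\big(\hat{\mathbf p}(u)-\hat{\mathbf p}\big)du\\
&+\mathbf I\times(\hat{\mathbf p}-\mathbf p)+(\mathbf I-\Delta\mathbf s)\times\mathbf p.
\end{aligned}
$$

The first three terms have norms at most $\mathrm{poly}(T)$ times $\alpha$, $\Delta^2$ and $\Delta\alpha$, respectively. The squared norm of the last is at most

$$C\,\mathbb E|\mathbf p|^2y^2\le C\Delta_0\,(\mathbb E\,E^2y^2)^{1/2}\big(\mathbb E|\mathbf p|^4E^{-2}\big)^{1/2}\le\mathrm{poly}(T)\,\Delta_0^3.$$

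Here we used Hölder's inequality, the Gaussian moments of $\mathbf p$, and $\mathbb E|E|^{-5/2}\le C$. Since $\Delta_0^3=\alpha^2$, all four terms have norm at most $\mathrm{poly}(T)\alpha$.

Lemma 4 now bounds $\boldsymbol\ell_{z'}-\boldsymbol\ell_z-\Delta F(\boldsymbol\ell_z)$ by $\mathrm{poly}(T)\alpha$ in root mean square, at each $\mu\in\Gamma$. Equation (10) and Minkowski's inequality give the same bound for its norm in $\mathcal B$. Finally, differentiating (8) once more gives

$$\|\Phi_\Delta\boldsymbol\ell-\boldsymbol\ell-\Delta F(\boldsymbol\ell)\|\le C\Delta^2\|\boldsymbol\ell\|^2/|\mathbf h|.$$

By Lemma 1 and Hölder's inequality, this has root mean square at most $\mathrm{poly}(T)\Delta^2\le\mathrm{poly}(T)\alpha$. ∎

### C. Long Times

Let $\Sigma=\operatorname{sgn}H$, with $\operatorname{sgn}0=1$. We split the central spin into two parts,

$$\mathbf S_{\rm sl}=\tfrac12(\mathbf S_0+\Sigma\,\mathbf S_0\Sigma),\qquad\mathbf S_{\rm f}=\mathbf S_0-\mathbf S_{\rm sl}.$$

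The slow part preserves the sign of the energy, and the fast part reverses it.

**Theorem 2.** *For all $N$, all couplings, all fields and all $t\ge0$,*

$$\|\mathbf S_{\rm sl}(t)-\mathbf s(t)\|_\rho\le\mathrm{poly}(2+t)\,J^{-c}.\tag{21}$$

*Proof.* First take $t=0$. For real $a$ we have $|\operatorname{sgn}a-\sigma|^2\le4|a-E|/|E|$. The spectral theorem, the Cauchy–Schwarz inequality and (18) give $\|\Sigma-\sigma\|_\rho\le C\alpha^{1/2}$.

Let $\mathbf n=\mathbf h/|\mathbf h|$ and $\Sigma_{\mathbf x}=2\,\mathbf n\cdot\mathbf S_0$. This operator acts as $\sigma$ on $\rho_z$, so $\|\Sigma-\Sigma_{\mathbf x}\|_\rho\le C\alpha^{1/2}$. Averaging over $\sigma$ makes the central spin maximally mixed. Multiplying $\Sigma-\Sigma_{\mathbf x}$ on the right by $S_0^a\Sigma_{\mathbf x}$ therefore cannot increase its norm. Now

$$\Sigma\,\mathbf S_0\Sigma-\Sigma_{\mathbf x}\mathbf S_0\Sigma_{\mathbf x}=\Sigma\,\mathbf S_0(\Sigma-\Sigma_{\mathbf x})+(\Sigma-\Sigma_{\mathbf x})\mathbf S_0\Sigma_{\mathbf x},$$

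and $\frac12(\mathbf S_0+\Sigma_{\mathbf x}\mathbf S_0\Sigma_{\mathbf x})=\mathbf n(\mathbf n\cdot\mathbf S_0)$ acts as $\mathbf s$ on $\rho_z$. We conclude that

$$\|\mathbf S_{\rm sl}-\mathbf s\|_\rho\le C\alpha^{1/2}.\tag{22}$$

For $t>0$, set $T=\max(2,t)$ and fix $0<q\le1$. Let $\theta(Q)$ increase linearly from 0 at $Q=q$ to 1 at $Q=2q$, and be constant elsewhere. Given $\tau\in[0,t]$ and a state $(\boldsymbol\ell,\sigma)$, consider the trajectory that passes through this state at time $\tau$. Define

$$\mathbf v_\tau(\boldsymbol\ell,\sigma)=\theta(Q)\,\mathbf s(t),$$

evaluated on that trajectory. By construction, $\mathbf v_\tau=\mathbf v_{\tau+\Delta}\circ\Phi_\Delta$. We claim that

$$|\mathbf v_\tau(\boldsymbol\ell,\sigma)-\mathbf v_\tau(\tilde{\boldsymbol\ell},\tilde\sigma)|\le\mathrm{poly}(T/q)\big(\|\boldsymbol\ell-\tilde{\boldsymbol\ell}\|+|E-\tilde E|\big).\tag{23}$$

We may assume that the first trajectory has $Q\ge q$, since both values vanish if neither does. If $\sigma\ne\tilde\sigma$, then $|E-\tilde E|\ge q/2$, and the claim follows from $|\mathbf v_\tau|\le1/2$. It follows likewise if $r=\|\boldsymbol\ell-\tilde{\boldsymbol\ell}\|>1/M$. In the remaining case, Corollary 1 keeps the trajectories within $Mr$ of each other. Both $\theta(Q)$ and $\mathbf s(t)$ then change by at most $Mr/q$. This proves (23).

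Divide $[0,t]$ into $\lceil t/\Delta_0\rceil$ equal steps $\Delta$. Equation (23) and Lemma 5 give

$$\|\mathbf v_{\tau+\Delta}(z')-\mathbf v_\tau(z)\|_\Delta\le\mathrm{poly}(T/q)\,\alpha.$$

By Lemma 4,

$$\|\mathbf S_{\rm sl}(t-\tau)-\mathbf v_\tau\|_\rho\le\|\mathbf S_{\rm sl}(t-\tau-\Delta)-\mathbf v_{\tau+\Delta}\|_\rho+\mathrm{poly}(T/q)\,\alpha.$$

We sum this inequality over the steps. By stationarity, both $\|\mathbf v_t-\mathbf s\|_\rho$ and $\|\mathbf v_0-\mathbf s(t)\|_\rho$ are at most $\mathbb P(Q<2q)^{1/2}$. With (12) and (22), we obtain

$$\|\mathbf S_{\rm sl}(t)-\mathbf s(t)\|_\rho\le C\alpha^{1/2}+CT^3q^{1/18}+\mathrm{poly}(T/q)\,\alpha^{1/3}.$$

Taking $q$ to be a sufficiently small power of $1/J$ proves (21). ∎

### D. Nonperturbative Spin Susceptibility

We need three facts about the spectrum of $\hat E$.

First, its exponential moments are bounded. Write $\hat E=\sum_{a=x,y,z}S_0^a\hat h^a$. Convexity of $\operatorname{tr}\exp$ gives

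$$\operatorname{tr}e^{p\hat E}\le\frac13\sum_a\operatorname{tr}e^{3pS_0^a\hat h^a}\le e^{C(|p|+p^2)}.\tag{24}$$

The last step holds because each trace is a product of hyperbolic cosines.

Second, few eigenvalues lie near zero. By (12), (18) and Chebyshev's inequality,

$$\operatorname{tr}\mathbf 1\big(|\hat E|\le\alpha^{1/2}\big)\le\mathbb P\big(|E|\le2\alpha^{1/2}\big)+C\alpha\le C\alpha.\tag{25}$$

Third, let $W(a)$ be either $e^{-\kappa a}$ or $\sinh(\kappa a)/(\kappa a)$. Both satisfy

$$|W(a)-W(a')|^2\le C_Ke^{2K(|a|+|a'|)}|a-a'|.$$

The spectral theorem, the Cauchy–Schwarz inequality, (18) and (24) then give

$$\|W(\hat E)-W(E)\|_\rho\le C_K\alpha^{1/2}.\tag{26}$$

In particular, $\hat Z=\operatorname{tr}e^{-\kappa\hat E}\ge1$ differs from $Z$ by at most $C_K\alpha^{1/2}$.

*Proof of Theorem 1(a).* Let $\hat E|m\rangle=E_m|m\rangle$, and define

$$\omega_{nm}=\Omega(E_n-E_m),\qquad\nu_{mn}=|\langle n|S_0^+|m\rangle|^2/d.$$

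Every row and column of $\nu$ has sum at most $1/d$. The spectral representation of (3) is

$$\frac{\chi(\zeta)}\beta=\frac1{\hat Z}\sum_{m,n}\nu_{mn}\,k(E_m,E_n)\Big(-1+\frac\zeta{\zeta-\omega_{nm}}\Big),\tag{27}$$

where

$$k(a,a')=\int_0^1e^{-\kappa[(1-u)a+ua']}du.$$

The factor in parentheses in (27) is bounded by $1+T^2$.

By (20), $(E_n+E_m)\langle n|S_0^+|m\rangle=\frac12\langle n|\hat h^+|m\rangle$. Using (19), we find

$$\sum_{m,n}\nu_{mn}(E_n^2-E_m^2)^2=\tfrac14\big\|[\hat E,\hat h^+]\big\|_\rho^2\le C/\Omega^2.\tag{28}$$

For slow transitions, $|E_n-E_m|\le|E_n^2-E_m^2|^{1/2}$. For fast transitions, the same bound holds for $|E_n+E_m|$. In (27) we may therefore replace $k(E_m,E_n)$ by

$$k(E_m,E_m)=e^{-\kappa E_m}\ \ \text{(slow)},\qquad k(E_m,-E_m)=\frac{\sinh\kappa E_m}{\kappa E_m}\ \ \text{(fast)}.$$

By Hölder's inequality, (24) and (28), the error is at most $C_KT^2J^{-1/2}$.

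The slow transitions then contribute

$$-\frac1{\hat Z}\Big[G(0)+i\zeta\int_0^\infty e^{i\zeta t}G(t)\,dt\Big],\qquad G(t)=\operatorname{tr}\big[e^{-\kappa\hat E}S^-_{\rm sl}(t)S^+_{\rm sl}\big].$$

For bounded operators $O,O'$ and bounded functions $f,f'$,

$$\|OO'-ff'\|_\rho\le\|O\|_{\rm op}\|O'-f'\|_\rho+\sup|f'|\,\|O-f\|_\rho.$$

Now $G(t)$ is the inner product, associated with (16), of $e^{-\kappa\hat E}$ and $S^-_{\rm sl}(t)S^+_{\rm sl}$. Equations (21) and (26) therefore give

$$\big|G(t)-\mathbb E[e^{-\kappa E}s^-(t)s^+(0)]\big|\le C_K\,\mathrm{poly}(2+t)\,J^{-c}.$$

Integrating against $|\zeta|e^{-\gamma t}$ gives an error of at most $C_K\mathrm{poly}(T)J^{-c}$.

For fast transitions, $|\omega_{nm}|\ge\Omega|E_m|$. Since $|\omega_{nm}|\le(1+T^2)|\zeta-\omega_{nm}|$, we have

$$\Big|\frac{\zeta}{\zeta-\omega_{nm}}\Big|\le\min\Big\{T^2,\ \frac{2T^3}{\Omega|E_m|}\Big\}.$$

Split the sum at $|E_m|=\alpha^{1/2}$ and use (24) and (25). Dropping the term $\zeta/(\zeta-\omega_{nm})$ then costs at most $C_KT^3(\alpha^{1/2}+J^{-1}\alpha^{-1/2})$.

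With $W(a)=\sinh(\kappa a)/(\kappa a)$ and $S_0^-S_0^+=\frac12-S_0^z$, the remaining fast contribution is

$$-\frac1{\hat Z}\operatorname{tr}\big[W(\hat E)S_{\rm f}^-S_{\rm f}^+\big]=-\frac1{\hat Z}\operatorname{tr}\Big[W(\hat E)\Big(\frac12-S^z_{\rm sl}-S^-_{\rm sl}S^+_{\rm sl}\Big)\Big].$$

By (22) and (26), the last trace is within $C_K\alpha^{1/2}$ of $\mathbb E[W(E)(\frac12-s^z-|s^+|^2)]$. The term with $s^z$ is odd in $\sigma$ and vanishes. Adding the slow and fast contributions gives (5), with the error (6). ∎

### E. Relaxation of a Polarized Central Spin

Theorem 2 also covers the usual nonequilibrium problem. Prepare the state $(\frac12+\mathbf u\cdot\mathbf S_0)\otimes2^{-N}\mathbb 1$, with $|\mathbf u|\le1$. Let an overline denote the average over $[t,t+J^{-1/2}]$, a window much shorter than the inverse of the largest coupling.

**Corollary 2.** *For all $t\ge0$,*

$$\Big|\,\overline{\langle\mathbf S_0(t)\rangle}-2\,\mathbb E\big[(\mathbf u\cdot\mathbf s(0))\,\overline{\mathbf s(t)}\,\big]\Big|\le\mathrm{poly}(2+t)\,J^{-c}.\tag{29}$$

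*Proof.* The averaging multiplies a matrix element of frequency $\omega_{nm}$ by a factor of modulus at most $\min\{1,2J^{1/2}/|\omega_{nm}|\}$. Splitting again at $|E_m|=\alpha^{1/2}$ gives

$$\big\|\overline{\mathbf S_{\rm f}(t)}\big\|_\rho^2\le C\alpha+C/(J\alpha).$$

The expectation $\langle\mathbf S_0(t)\rangle$ is the inner product of $2\,\mathbf u\cdot\mathbf S_0$ with $\mathbf S_0(t)$. The claim follows from (21) and $\operatorname{Tr}\rho_z\mathbf S_0=\mathbf s(0)$. ∎

Steps 1–3 of Algorithm 1 evaluate this average at polynomial cost, by the same error analysis. Note that the projection of the central spin on the field in (4) is quantized to $\pm1/2$. A fully classical central spin would give the continuous projection used in Ref. [5].

## V. Conclusions

We have shown that the low-frequency susceptibility of a large Gaudin magnet can be computed at finite temperature with a proved error bound and polynomial cost. The couplings and the field are arbitrary, and the accessible times grow as a power of the number of coupled spins. This extends the calculation of Ref. [2] to thermal and nonequilibrium states with exponentially many occupied levels. No eigenstate is ever constructed. Integrability enters only through the stability estimate obtained from Eq. (15).

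The result has three limitations. It is asymptotic: the exponent $c$ from our proof is very small, and we have not optimized it or performed numerical tests. The accuracy and the linewidth cannot be pushed below a power of $1/J$, so individual many-body lines of a small system are not resolved. Finally, the constant $C_K$ grows with $\beta\Omega$, so Theorem 1 does not cover temperatures far below $\Omega$.

It remains open to find the true time at which Eq. (5) fails, and to give a polynomial-time algorithm that works for every system size, temperature and accuracy.

## Appendix A: Proof of Lemma 1

For $\mu\in\Gamma$, each component of $\boldsymbol\ell(\mu)-\mathbf b$ is a centered complex Gaussian with second moment at most $CT^2$. The moment bound follows from (10) and Minkowski's inequality.

Next we show that

$$\mathbb P(|\boldsymbol\ell(\mu)|\le r)\le CT^3r^3,\qquad\mu\in D_2.\tag{A1}$$

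The real and imaginary parts of $\boldsymbol\ell(\mu)$ are isotropic Gaussian vectors with means $\mathbf b$ and $0$. Since $|\mathbf b|^2+J^2/\Omega^2=1$, there are two cases.

If $J^2/\Omega^2\ge1/2$, we use $|\mu/(\mu-A_k)|\ge1/T$. One of the two parts then has variance at least $1/(16T^2)$ per component, which gives (A1).

If $|\mathbf b|^2\ge1/2$, we use the real part. Whatever its variance, its density at distance at least $|\mathbf b|/2$ from the mean is at most $C|\mathbf b|^{-3}$. This gives (A1) for $r\le1/4$, and larger $r$ are trivial.

At $\mu=\infty$ no factor of $T$ arises, so $\mathbb P(|\mathbf h|\le r)\le Cr^3$.

For the last bound in (12), set $Y=q^{-1/9}$. We may assume $2Y\le1/q$, since the bound is otherwise trivial. Except with probability $CT^2/Y$, we have $\|\boldsymbol\ell(0)\|\le Y$ and $|\mathbf h|\ge1/Y$. On this event, $\|\boldsymbol\ell(t)\|\le2Y\le1/q$ on $[0,T]$. For $|\mu|\ge R=16Y^2$ we also have

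$$|\boldsymbol\ell(\mu,t)|\ge|\mathbf h|-8Y/|\mu|\ge1/(2Y)\ge q.$$

It remains to treat $D_2\cap\{|\mu|\le R\}$. Choose a net in this set with spacing $q/(YT)$, and a net in $[0,T]$ with spacing $1/R$. Suppose that $|\boldsymbol\ell(\mu,t)|<q$ somewhere.

By (9), moving to the nearest net time increases $|\boldsymbol\ell|$ by less than a factor of 2. Moving to the nearest net point stays within $D_{3/2}$, where $|\partial_\mu\boldsymbol\ell|\le4YT$. Hence $|\boldsymbol\ell|\le6q$ at some pair of net points.

By stationarity, (A1) and a union bound, this has probability at most

$$C\,(TR)\,(RYT/q)^2\,(Tq)^3\le CT^6Y^8q=CT^6q^{1/9}.$$

Together with the exceptional event above, this proves (12). ∎

## Appendix B: Proof of Lemma 2

Let $\boldsymbol\tau$ be the Pauli matrices and $L=\boldsymbol\ell(\mu,t)\cdot\boldsymbol\tau$. Let $G\in SL(2,\mathbb C)$ solve

$$\dot G=\mathcal MG,\qquad\mathcal M=-\tfrac{i\mu}2\,\mathbf s\cdot\boldsymbol\tau,\qquad G(t_0)=1.$$

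The map $g$ acts by conjugation with $G$, so $\|g\|_{\rm op}\le\|G\|_{\rm op}^2$.

Choose an orthonormal basis in which $L(t_0)$ is upper triangular. Factor

$$G=U\Lambda,\qquad U\in SU(2),\qquad\Lambda=\begin{pmatrix}a_1&a_2\\0&1/a_1\end{pmatrix},\quad a_1>0.$$

The matrix $P=\dot\Lambda\Lambda^{-1}$ is upper triangular, with $P_{11}=-P_{22}=\dot a_1/a_1$. Since $P+P^\dagger=U^\dagger(\mathcal M+\mathcal M^\dagger)U$, we have $|P_{12}|\le|\operatorname{Im}\mu|/2\le R/2$.

In the moving basis,

$$U^\dagger LU=\Lambda L(t_0)\Lambda^{-1}=\begin{pmatrix}v&y\\0&-v\end{pmatrix},\qquad v^2=V(\mu).$$

Comparing Frobenius norms gives $|y|^2=2|\boldsymbol\ell|^2-2|V|$, so $q\le|y|\le\sqrt2/q$. Differentiating gives

$$\dot y=2\frac{\dot a_1}{a_1}y-2vP_{12},\qquad\frac d{dt}\frac{a_2}{a_1}=\frac{P_{12}}{a_1^2}.$$

The first equation implies

$$\Big|\frac d{dt}\ln\frac{|y|}{a_1^2}\Big|\le\frac{|v|R}q\le\frac1T.$$

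Hence $a_1^{\pm2}\le4/q^2$ on $[0,T]$. The second equation then gives $|a_2|\le4RT/q^3$. These bounds prove the lemma. ∎

## Appendix C: Proof of Lemma 3

We use spin coherent states [18] for groups of nearly equal couplings. Write $\mathbf x_k=A_k\boldsymbol\xi_k/\Omega$, where the $\boldsymbol\xi_k$ are independent Gaussian vectors with variance $1/4$ per component.

**One group.** Consider $n\ge1$ spins, with total spin $\mathbf L$ and Gaussian sum $\boldsymbol\Xi=\sum_k\boldsymbol\xi_k$. In the maximally mixed state, the total-spin quantum number $j$ is a random variable. By the Clebsch–Gordan rule, adding a spin changes $2j$ by $\pm1$ with probability $(2j+1\pm1)/[2(2j+1)]$.

We use two published results.

- Pitman's theorem [19] says that this chain has the law of $2\max_{i\le n}w_i-w_n$ for a simple random walk $w$. It also says that the same functional of Brownian motion has the law of the length of a three-dimensional Brownian motion. At time $n$, this is the law of $2|\boldsymbol\Xi|$.
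- The Komlós–Major–Tusnády theorem [20] couples the walk and the Brownian motion so that their largest difference up to time $n$ has $L^2$ norm at most $C\ln(n+1)$.

The monotone coupling of two real distributions minimizes their mean-square distance. We may therefore realize $j$, with its correct law, as a function of $|\boldsymbol\Xi|$ such that

$$\big(\mathbb E(j-|\boldsymbol\Xi|)^2\big)^{1/2}\le C\ln(n+1).$$

Let $\mathbf m=\boldsymbol\Xi/|\boldsymbol\Xi|$. Assign to the group the normalized projector onto the subspace $\mathbf L^2=j(j+1)$, $\mathbf m\cdot\mathbf L=j$. The direction $\mathbf m$ is uniform and independent of $j$, so this state averages to $2^{-n}\mathbb 1$ by Schur's lemma. In it, $\langle(\mathbf L-j\mathbf m)^2\rangle=j$. Also $\mathbb Ej\le(3n/4)^{1/2}$. Hence

$$\|\mathbf L-\boldsymbol\Xi\|_\rho\le Cn^{1/4}.\tag{C1}$$

**All groups.** Fix $0<w\le1$. Group the couplings of each sign according to

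$$(1+w)^{-i-1}<|A_k|\le(1+w)^{-i},\qquad i=0,1,\dots$$

A group $\mathcal G$ has size $n_{\mathcal G}$ and representative $a_{\mathcal G}=\pm(1+w)^{-i}$, with $|A_k-a_{\mathcal G}|\le w|A_k|$. Let $\rho^{\rm env}_{\mathbf x}$ be the tensor product of the states assigned to the nonempty groups. The groups are independent, and averaging over $\sigma$ makes the central spin maximally mixed. Thus $\mathbb E\rho_z=1/d$.

Assume $|f|,|f'|\le1$ and put $\phi(A)=Af(A)$. Then

$$\hat{\mathbf X}_f-\mathbf X_f=\frac1\Omega\sum_{\mathcal G}\phi(a_{\mathcal G})(\mathbf L_{\mathcal G}-\boldsymbol\Xi_{\mathcal G})+\frac1\Omega\sum_{\mathcal G}\sum_{k\in\mathcal G}\big[\phi(A_k)-\phi(a_{\mathcal G})\big](\mathbf S_k-\boldsymbol\xi_k).$$

The $\mathbf S_k$ are mutually orthogonal in the Hilbert–Schmidt norm, and the $\boldsymbol\xi_k$ are mutually orthogonal in $L^2$. The second sum therefore has norm at most $CwJ/\Omega\le Cw$.

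By (C1) and Hölder's inequality, the first sum has norm at most

$$\frac C\Omega\sum_{\mathcal G}|a_{\mathcal G}|\,n_{\mathcal G}^{1/4}\le\frac C\Omega\Big(\sum_{\mathcal G}a_{\mathcal G}^2n_{\mathcal G}\Big)^{1/4}\Big(\sum_{\mathcal G}|a_{\mathcal G}|^{2/3}\Big)^{3/4}\le CJ^{-1/2}w^{-3/4}.$$

Choosing $w=J^{-2/7}$ proves (17). ∎
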